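\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Folding in Time: Steered Gaussian Beams for Low Coating Thermal Noise in Gravitational Wave Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A folded arm cavity, in which a $\rm TEM_{00}$ beam strikes each mirror at several places, has been shown to lower coating thermal noise by up to 2.5 in amplitude within a 1~m aperture. We show that the folding can be done in time instead. A Gaussian beam steered at radio frequencies resonates exactly in an ordinary cavity of two spherical mirrors, and its trajectory can be made to fill a disk. For 4~km arms, a 1~m aperture and 1~ppm clipping loss we derive a reduction factor of 6.9 at the Advanced LIGO g-factor, and of 7.5 with a smaller spot. The Laguerre-Gauss modes now under study give 5.0 to 5.4 in this aperture. No beam can exceed 8.72, and the steered beam attains the corresponding limit asymptotically as the aperture grows. It needs no locally polished patches and adds no null to the gravitational wave response. It does need fast beam deflectors and tight control of the orbit-averaged mirror figure.
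\end{abstract}

\maketitle

\section{Introduction}

Near 100~Hz, ground based gravitational wave detectors are limited mainly by quantum noise and by the Brownian motion of the mirror coatings. As squeezed light lowers the first, further progress depends increasingly on the second. For a given coating and temperature, this noise is set by the mirror area over which the light averages \cite{Levin,Lovelace}.

Several ways of enlarging that area have been studied. Mesa and conical beams \cite{DAmbrosio,Bondarescu} use the mirror efficiently, but need aspheric surfaces and are very sensitive to tilt. Higher order Laguerre-Gauss (LG) modes resonate between spherical mirrors \cite{Mours,Chelkowski}, where they are degenerate with other modes of the same order \cite{Hong}. Tao et al.\ have recently shown how to suppress this degeneracy for $\rm LG_{0,6}$ with a central mask or a corrective profile \cite{TaoMask,TaoProfile}.

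Another approach builds on the Herriott delay line \cite{Herriott,Nakagawa}. Ballmer and Ottaway \cite{BO} closed such a line into a resonator for a $\rm TEM_{00}$ beam. Relative to Advanced LIGO they found amplitude reductions of 2.1 for a standing wave on 80~cm mirrors and 2.45 for a traveling wave on 1~m mirrors. Two things limit this design. The mirrors need wedges or cups, whose edges force the spots apart. The long folded path also puts a null in the signal response, which restricts the path to about ten round trips. In the standing wave case, interference fringes on the folding spots add further noise \cite{Heinert,Sanders}.

In this paper we remove both limits by leaving the cavity unfolded and moving the input beam. Each longitudinal slice of the stored light then follows its own Herriott orbit, and new light always arrives where that slice has landed. Different slices may follow different orbits, which lets the beam fill the mirror.

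Beams that oscillate inside a resonator are known from transverse mode locking of lasers \cite{Auston,Cote}. The closest work on thermal noise is that of Wade and McKenzie \cite{Wade}, who proposed combining the readouts of a few transverse modes to synthesize a wider beam, for a gain of about 1.6 (see also \cite{Partial}). A steered beam is also a superposition of modes at different frequencies. It is, however, a single $\rm TEM_{00}$ spot at every instant, and has a single readout however many modes it contains. To our knowledge its use against thermal noise, and the area-filling solution given here, are new. All results below are analytic.

\section{Coating thermal noise of a moving spot}

We use the same noise model as \cite{BO}: a thin coating on a half space, whose surface displacement $\xi(\vec x,t)$ has the cross spectral density $s(f)\,\delta^2(\vec x-\vec x')$ \cite{Lovelace}. A stationary spot with intensity profile $p(\vec x)=(2/\pi w^2)e^{-2|\vec x|^2/w^2}$ sees the noise $S_1(f)=s(f)/\pi w^2$.

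If the spot center follows a path $\vec X(t)$, the beam reads the displacement
\begin{equation}
\zeta(t)=\int p\big(\vec x-\vec X(t)\big)\,\xi(\vec x,t)\,d^2x .
\label{eq:zeta}
\end{equation}
Let the path have period $1/F$, and write $p(\vec x-\vec X(t))=\sum_n p_n(\vec x)e^{2\pi i nFt}$. Cross terms between different $n$ vanish in the time averaged autocorrelation of $\zeta$, so that
\begin{equation}
S_\zeta(f)=\sum_{n=-\infty}^{\infty}W_n\,S_1(|f-nF|),\qquad W_n=\pi w^2\int|p_n|^2\,d^2x .
\label{eq:spectrum}
\end{equation}
Parseval's theorem, and the inequality $|p_n|\le p_0$ that follows from $p\ge0$, give
\begin{equation}
\sum_n W_n=1,\qquad W_n\le W_0 .
\label{eq:weights}
\end{equation}
The terms with $n\ne0$ sample the noise at radio frequencies, and we show in section \ref{sec:rate} that they are small. The remaining term is the noise of the mean intensity $p_0$, with weight
\begin{equation}
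W_0=\Big\langle e^{-|\vec X(t)-\vec X(t')|^2/w^2}\Big\rangle_{t,t'} .
\label{eq:W0}
\end{equation}
We compare it with a stationary spot of radius $w_{\rm ref}=57.35$~mm, which is the spot size of a symmetric 4~km cavity with the Advanced LIGO g-factor at $\lambda=1064$~nm. The amplitude reduction factor is
\begin{equation}
G=\Big(\pi w_{\rm ref}^2\int p_0^2\,d^2x\Big)^{-1/2}=\frac{w}{w_{\rm ref}\sqrt{W_0}} .
\label{eq:G}
\end{equation}

Suppose that all but a fraction $\mathcal L$ of the power falls on a mirror of radius $a$. The Cauchy-Schwarz inequality gives $\int p_0^2\,d^2x\ge(1-\mathcal L)^2/\pi a^2$, and hence
\begin{equation}
G\le\frac{a}{(1-\mathcal L)\,w_{\rm ref}} .
\label{eq:limit}
\end{equation}
This is the flat-top bound of Pierro et al.\ \cite{Pierro}. It holds for any beam shape, moving or not, and equals 8.72 for a 1~m mirror.

\section{Resonant Steered Beams}
\label{sec:steer}

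Consider a symmetric cavity of length $L$ and round trip time $\tau=2L/c$, with mirror g-factors $g$. Its round trip Gouy phase $\theta$ and its spot size are given by
\begin{equation}
\cos\frac{\theta}{2}=g,\qquad w^2=\frac{\lambda L}{\pi\sin(\theta/2)} .
\label{eq:w}
\end{equation}
We describe the field envelope at the input mirror by its vector $E(t)$ of Hermite-Gauss coefficients. Let $\vec b=(b_x,b_y)$ be the lowering operators of the two mode indices \cite{Nienhuis}, so that $\vec x=w(\vec b+\vec b^\dagger)/2$ and the mode order is $N=\vec b^\dagger\cdot\vec b$. With the carrier resonant in $\rm TEM_{00}$, a round trip acts as
\begin{equation}
(UE)(t)=e^{-i\theta N}E(t-\tau).
\label{eq:U}
\end{equation}
For an input mirror with power transmission $T_1=1-r_1^2$, the cavity equations are
\begin{equation}
E=\sqrt{T_1}\,E_{\rm in}+r_1UE,\qquad E_{\rm out}=-r_1E_{\rm in}+\sqrt{T_1}\,UE .
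\label{eq:cavity}
\end{equation}
Because $\theta$ does not depend on wavelength, these equations are exact in paraxial optics for polychromatic light. Our beams have fractional bandwidths below $10^{-3}$, so we use a single value of $w$ when converting to positions. Clipping is treated as a small loss.

Steering is described by the unitary operator
\begin{equation}
V[\vec\alpha]=\exp\big(\vec\alpha\cdot\vec b^\dagger-\vec\alpha^*\cdot\vec b\big).
\end{equation}
It shifts a beam by $\vec X=w\,{\rm Re}\,\vec\alpha$ and tilts it by $(\lambda/\pi w)\,{\rm Im}\,\vec\alpha$ relative to the local mirror normal, without changing its shape. Now let $\vec\alpha$ depend on time. Since $e^{-i\theta N}\vec b^\dagger e^{i\theta N}=e^{-i\theta}\vec b^\dagger$, we have
\begin{equation}
(UVE)(t)=V\big[e^{-i\theta}\vec\alpha(t-\tau)\big]\,(UE)(t).
\end{equation}
Steering therefore commutes with the round trip whenever
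\begin{equation}
\vec\alpha(t)=e^{-i\theta}\,\vec\alpha(t-\tau).
\label{eq:cond}
\end{equation}
In that case, if $(E_{\rm in},E,E_{\rm out})$ solves equation \ref{eq:cavity}, so does $(VE_{\rm in},VE,VE_{\rm out})$. \emph{With a steering stage before it and the inverse stage after it, the cavity has exactly its unsteered input-output relation}, although the spot inside is moving.

The general solution of equation \ref{eq:cond} is
\begin{equation}
\vec\alpha(t)=\vec A(t)\,e^{-2\pi iFt},\qquad F\tau\equiv\frac{\theta}{2\pi}\pmod 1,\qquad \vec A(t+\tau)=\vec A(t).
\label{eq:general}
\end{equation}
It contains two freedoms. The scan rate $F$ may be raised by any multiple of the free spectral range, and $\vec A(t)$ may be any function of period $\tau$. On the end mirror the beam is displaced by $e^{-i\theta/2}\vec\alpha(t-\tau/2)$.

It remains to check that the cavity reads out equation \ref{eq:zeta}. A surface displacement multiplies the reflected field by $1+2ik\xi(\vec x,t)$, where $k=2\pi/\lambda$. Conjugation by $V$ turns this factor into $1+2ik\xi(\vec x+\vec X(t),t)$. In this co-moving frame both the carrier and the detected mode are $\rm TEM_{00}$, and the unperturbed cavity mixes neither modes nor frequencies. To first order the output therefore contains only the $\rm TEM_{00}$ matrix element $2ik\zeta(t)$, which enters in the same way as a rigid displacement of the mirror.

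\section{An Area-Filling Solution}

Choose $\vec A=(1,i)\,\rho(t)/w$, with $\rho$ real and of period $\tau$. The spot on the input mirror is then at
\begin{equation}
\vec X(t)=\rho(t)\,(\cos\phi,\sin\phi),\qquad \phi=2\pi Ft .
\end{equation}
The path on the end mirror is the same, apart from a delay and a rotation by $\theta/2$. Both mirrors thus have the same noise factor and the same clipping loss.

The simplest path is a circle, $\rho=R$. It needs one drive tone and works for any stable cavity. With the notation $\tilde I_0(y)=e^{-y}I_0(y)$, where $I_l$ is the modified Bessel function, equation \ref{eq:W0} gives
\begin{equation}
W_0=\tilde I_0(z),\qquad z=\frac{2R^2}{w^2}.
\label{eq:circle}
\end{equation}
Here $G$ grows only as $\sqrt R$, because the middle of the mirror is unused.

To fill the mirror we modulate the radius. Take $\theta=2\pi j/Q$ with integers $j$ and $Q$. Then $QF\tau$ is an integer, so any function of period $1/QF$ is allowed. We choose
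\begin{equation}
\rho(t)^2=R^2\,\Lambda(QFt),
\label{eq:rose}
\end{equation}
where $\Lambda$ is the triangle wave of unit period running between 0 and 1. The path is a rosette with $Q$ petals. Since $\rho^2$ is uniformly distributed, the spot spends equal times in annuli of equal area. In the appendix we show that
\begin{equation}
W_0\le\frac{w^2}{R^2}\left[1-\sqrt{\frac{2}{\pi z}}\Big(1-\frac{1}{4z}\Big)\right]\frac{1+\eta}{1-\eta},
\qquad \eta=\exp\Big(-\frac Q2\,{\rm arsinh}\frac Qz\Big).
\label{eq:main}
\end{equation}
The last factor accounts for the finite number of petals. For all of our designs $\eta<6\times10^{-4}$.

The Advanced LIGO g-factor already has the required form. The choice $j=32$, $Q=37$ gives $g^2=0.8303$ on the negative branch and $w=w_{\rm ref}$. We also consider $j=46$, $Q=74$, which gives $g^2=0.1390$ and $w=38.21$~mm.

Equation \ref{eq:rose} has infinitely many harmonics, but finitely many suffice. The Fej\'er means of $\rho$ have the same period, stay between 0 and $R$, and converge to $\rho$ uniformly. Both $W_0$ and $\mathcal L$ are continuous under uniform changes of the path. The bounds we tabulate are rounded in the safe direction, so they are also met by drives with a finite number of tones.

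\section{Aperture Limitations}

The radius $R$ is limited by clipping. With $d=a-R$, the mean loss per reflection satisfies (see the appendix)
\begin{align}
\mathcal L&\le\frac ad\,\tilde I_0\Big(\frac{4aR}{w^2}\Big)\,e^{-2d^2/w^2} &&\text{(circle)},\label{eq:losscircle}\\
\mathcal L&\le\frac{a\,w^3}{4\sqrt{2\pi}\,R^2d^2}\,e^{-2d^2/w^2} &&\text{(rosette)}.\label{eq:lossrose}
\end{align}
Table \ref{table:results} lists designs with $\mathcal L<1$~ppm. Even their outermost slices lose at most about 40~ppm per reflection, which is small compared with $T_1=1.4\%$.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Beam & $2a$ (cm) & $w$ (mm) & $R$ (mm) & $\mathcal L$ (ppm) & $G$\\ \hline
Folded, traveling wave \cite{BO} & 100 & & & & 2.45\\
Enlarged $\rm TEM_{00}$ & 100 & 190 & & 1 & 3.3\\
$\rm LG_{0,6}$ & 100 & 135 & & 1 & 5.0\\
$\rm LG_{2,2}$ & 100 & & & 1 & 5.1\\
$\rm LG_{3,3}$ & 100 & 116 & & 1 & 5.4\\
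Steered, circle & 100 & 57.35 & 362 & $<0.92$ & $>4.72$\\
Steered, rosette & 100 & 57.35 & 382 & $<0.98$ & $>6.95$\\
Steered, rosette & 100 & 38.21 & 424 & $<0.99$ & $>7.58$\\
Limit for any beam & 100 & & & 1 & 8.72\\ \hline
Folded, standing wave \cite{BO} & 80 & 57.3 & & $\approx1$ & 2.1\\
Steered, rosette & 80 & 57.35 & 279 & $<0.90$ & $>5.17$\\ \hline
Steered, rosette & 43 & 38.21 & 132 & $<0.80$ & $>2.51$\\ \hline
\end{tabular}
\end{center}
\caption{Amplitude reduction $G$ of coating thermal noise for 4~km arms. The steered entries follow from equations \ref{eq:G}, \ref{eq:circle} and \ref{eq:main}--\ref{eq:lossrose}. The LG modes are scaled up to the 1~m aperture. For $\rm LG_{0,6}$ we use $\pi w^2\int p_0^2=\binom{12}{6}/4^6$ and $w/a=4.60/17$ \cite{TaoAlign}. For $\rm LG_{2,2}$ we use its noise power advantage of 2.373 over $\rm TEM_{00}$ at equal clipping \cite{TaoAlign}. For $\rm LG_{3,3}$ we use $\pi w^2\int p_0^2\approx0.14$ and a beam radius 1.64 times smaller than that of $\rm TEM_{00}$ \cite{Vinet,Chelkowski}. No entry includes corrections for finite mirror size.}
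\label{table:results}
\end{table}

In a 1~m aperture, and with the Advanced LIGO spot size, the rosette raises the reduction factor of \cite{BO} from 2.45 to 6.95. This is a further factor of eight in noise power. Little of the gain comes from averaging the clipping loss. If we adopt the clearance rule of \cite{BO} and never let the spot come within $2.7w$ of the rim, then $R=345$~mm and $G>6.3$. Alternatively, the factor 2.5 can be reached with mirrors of only 43~cm diameter.

With the smaller spot, no beam of any kind can improve on the rosette by more than about 15\%. Idealized mesa or conical beams on aspheric mirrors may lie within this margin, and we do not claim a lower noise than theirs.

The margin closes as the aperture grows. For $R=a-2.63w$ every spot loses less than $e^{-2(2.63)^2}<1$~ppm. Multiplying $j$ and $Q$ by a common integer makes $\eta$ as small as we wish without changing the cavity. Equation \ref{eq:main} then gives
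\begin{equation}
G\ge\frac{a-2.63\,w}{w_{\rm ref}}\sqrt{\frac{1-\eta}{1+\eta}} .
\end{equation}
The bound of equation \ref{eq:limit} is therefore attained asymptotically for $a\gg w$, with the g-factor and the spot size held fixed.

Most of the gain appears to be available from only two tones, at $F$ and $38F$. Take $\vec A=(1,i)(4.1+2.4\,e^{-37i\phi})$ with $w=w_{\rm ref}$ and $a=50$~cm. A six point midpoint rule in the beat phase samples the radii $\rho/w=6.45$, 6.04, 5.26, 4.18, 2.94 and 1.89. Inserting these in the $l=0$ term of equation \ref{eq:expansion} and in equation \ref{eq:losscircle} gives $G\approx6.8$ and $\mathcal L\approx0.6$~ppm. These two numbers are estimates rather than bounds.

\section{Scan Rate Limitations}
\label{sec:rate}

We return to the terms with $n\ne0$ in equation \ref{eq:spectrum}, and take $F\approx200$~MHz. For coating noise with $S_1\propto1/f$, equation \ref{eq:weights} bounds their sum by $S_1(F-f)$. Relative to the main term this is $f/[(F-f)W_0]$, which is below $10^{-4}$ at 100~Hz for every steered entry in the table.

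Sound waves in the substrate matter more, and they are the reason for so high a rate. A scan at the kilohertz transverse mode spacing would convert the sharp internal resonances of the mirror into the signal band. At 200~MHz the acoustic wavelength is 30~$\mu$m and the resonances are strongly damped. The surface then responds locally, through plane waves, and a stationary spot sees \cite{Grass}
\begin{equation}
S_{\rm ac}(f)=\frac{4k_BT\,|{\rm Im}\cot(k_sH)|}{\pi w^2\rho_s v_s(2\pi f)^2}
\le\frac{4k_BT\,\coth(\gamma H)}{\pi w^2\rho_s v_s(2\pi f)^2}\equiv\bar S_{\rm ac}(f).
\end{equation}
Here $H$ is the mirror thickness, $\rho_s$ its density, $v_s$ the longitudinal sound speed, $k_s$ the complex wave number and $\gamma=|{\rm Im}\,k_s|$. The attenuation $\gamma$ increases with frequency. Using $W_n\le W_0$ and $\sum_{n\ne0}n^{-2}=\pi^2/3$, we find that the noise converted to $f\ll F$ is at most
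\begin{equation}
\frac{\pi^2}{3}\,W_0\,\bar S_{\rm ac}(F).
\end{equation}

Fused silica has $\rho_sv_s=1.3\times10^7~{\rm kg\,m^{-2}s^{-1}}$ and an attenuation of about $12~{\rm dB\,cm^{-1}GHz^{-2}}$ \cite{Uchida}. For $H=15$~cm this gives $\coth\gamma H\approx1.5$. At 290~K and $w=w_{\rm ref}$, the converted noise is then about $3.6\times10^{-43}\,W_0~{\rm m^2/Hz}$ or less. Present coatings give roughly $2.5\times10^{-41}\,W_0~{\rm m^2/Hz}$ per mirror at 100~Hz \cite{Gras}. The addition is about 1.5\% in power, for any $w$, so the factors 6.9 and 7.5 remain valid at 100~Hz. This estimate neglects the acoustic loading of the surface by the coating.

For $Q=37$ the rosette swings through about 13 beam radii, with a radial modulation at 7.4~GHz. Electro-optic deflectors have scanned in two dimensions at 16~GHz \cite{Khayim}, and have resolved about 12 spots in one dimension at that frequency \cite{Shibuya}. We know of no demonstration at the high power needed on the input side of a detector, or at the low loss needed on the output side.

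\section{Alignment Control}

Two tilted spherical mirrors still form a spherical cavity, with a displaced axis. Section \ref{sec:steer} applies about that axis, so the whole pattern moves by the same amount as a stationary spot would. The mean of $\vec X(t)$ lies on the axis. Mirror tilt in the signal band therefore couples to length just as it does for a stationary beam.

A tilt $\epsilon$ of one mirror adds $ikw\epsilon$ to a component of $\vec\alpha$ on every round trip. The axis moves to the fixed point $\beta=e^{-i\theta}\beta+ikw\epsilon$, and by equation \ref{eq:w} we have $|\beta|=k^2w^3\epsilon/4L$. If the input beam is not realigned, the coupling loss is, to leading order, $|\beta|^2$ times the time averaged variance of the quadrature that generates the displacement. That variance is $1+2\langle\rho^2\rangle/w^2$. For the rosette the loss is thus
\begin{equation}
\Big(1+\frac{R^2}{w^2}\Big)\Big(\frac{k^2w^3\epsilon}{4L}\Big)^2 .
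\end{equation}
For an $\rm LG_{p,\ell}$ mode the first factor is $2p+|\ell|+1$ instead \cite{TaoAlign}. The rosette with $w=w_{\rm ref}$ on 1~m mirrors loses 45 times more than a stationary beam in the same cavity. An LG mode that fills the same mirror needs a much larger $w$, however, and the loss grows as $w^6$. At equal tilt, the two 1~m rosettes lose about 27 and 110 times less than $\rm LG_{0,6}$ does between spherical mirrors.

\section{Figure Errors and Scattered Light}

Figure errors are the main weakness of the scheme. Let the input mirror have a static height error $h(\vec x)$; the end mirror contributes in the same way. Write the multiplication operator $h$ as $\sum_m h_m$, where $h_m$ changes the mode order by $m$. The steered input satisfies $UE_{\rm in}=E_{\rm in}$, and so $Uh_mE_{\rm in}=e^{-im\theta}h_mE_{\rm in}$. To first order in $h$, equation \ref{eq:cavity} gives
\begin{equation}
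\delta E_{\rm out}=2ik(1+r_1)\sum_m\frac{h_mE_{\rm in}}{1-r_1e^{-im\theta}} .
\end{equation}
Only the terms with $e^{-im\theta}=1$ are resonantly enhanced. Their sum $h_{\rm res}$ is the average of $h$ over the Herriott orbit. In our cavities these terms have $m$ divisible by 37, so tilt, coma and all other odd aberrations of degree below 37 are non-resonant.

The length servo removes the mean of $h_{\rm res}$ over the beam. If $\sigma^2$ is its remaining variance, the fraction of the reflected power that is resonantly scattered out of the ideal beam is approximately
\begin{equation}
\left(\frac{8k\sigma}{T_1}\right)^2=1.1\times10^{-3}\left(\frac{\sigma}{10~{\rm pm}}\right)^2
\end{equation}
for $T_1=1.4\%$. Matching the reflected loss of about $10^{-3}$ simulated for the corrected $\rm LG_{0,6}$ mode \cite{TaoProfile} thus requires $\sigma\approx10$~pm.

Orbit averaging helps with short scale errors. The mean of a ripple of wave number $\kappa$ around a circle is reduced by $J_0(\kappa\rho)$, typically a factor of seven for a 10~cm ripple. Astigmatism, spherical aberration and curvature differences between the arms do not average away and must be corrected. A difference $\Delta L$ between the arm lengths acts like an error of $\Delta L$ times the fractional bandwidth, so the arms must be locked on the white light fringe.

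A static folded cavity does not have these resonant terms, and in this respect it is the more tolerant design. We have not shown that real 1~m mirrors can meet the requirement on $\sigma$. That needs simulations with measured surface maps and thermal distortion.

\section{Gravitational wave antenna function}

Folding an arm into $n$ round trips multiplies its response per circuit by $(e^{in\omega\tau}-1)/(e^{i\omega\tau}-1)$. This factor vanishes at the frequency $1/n\tau$, which is what restricts $n$ in \cite{BO}.

No such factor arises for a steered beam. A gravitational wave changes the round trip time by an amount $\delta\tau(t)$ that is uniform across the beam. Up to corrections of the order of the fractional bandwidth, it multiplies $U$ by the scalar $e^{ikc\,\delta\tau(t)}$. A scalar commutes with $V$, so the antenna function is that of the ordinary Fabry-Perot arm, for every source direction. The same holds for longitudinal motion of the mirrors.

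Moreover, $V$ is unitary at each instant. It preserves the instantaneous power and maps vacuum to vacuum. With lossless steering, the shot noise and the longitudinal radiation pressure noise are therefore those of the unsteered detector with the same power and mirror masses. Squeezed vacuum must be injected through a matching steering stage.

The argument extends to a recycled interferometer if the two Michelson paths have equal delays and Gouy phases, and if each recycling cavity satisfies equation \ref{eq:cond} with its own $\tau$ and $\theta$. For the rosette, that Gouy phase must be a multiple of $2\pi/Q$. The condition on the delay can then be met by a length change smaller than $c/2F=0.75$~m. All deflectors remain outside the resonant cavities.

\section{Conclusion}

A $\rm TEM_{00}$ beam that is steered according to equation \ref{eq:cond} can average over nearly the whole mirror while leaving the response of the cavity unchanged. In a 1~m aperture at 1~ppm clipping loss, it lowers the amplitude of coating thermal noise by a factor of 6.9 to 7.5. The corresponding factors are 2.5 for the resonant delay line and at most 5.4 for the LG modes considered here, and the absolute limit is 8.72. The mirrors remain spherical and uniformly coated, and the gain multiplies any improvement in the coatings themselves.

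These factors refer to coating noise in the half space model. Substrate Brownian noise falls more slowly with the sampled area and will become relatively more important. The main practical obstacles are low loss microwave deflectors and figure control at the level of 10~pm in the orbit average. Noise in the steering drive and parametric instabilities remain to be studied. A single reference cavity with a circular scan needs only one tone and no matched second arm, and would be a natural first test.

\section{Appendix: noise and clipping bounds}

We first derive equation \ref{eq:main}. In polar coordinates the kernel of equation \ref{eq:W0} is
\begin{equation}
e^{-|\vec X-\vec X'|^2/w^2}=e^{-(\rho^2+\rho'^2)/w^2}\sum_{l=-\infty}^{\infty}I_l\Big(\frac{2\rho\rho'}{w^2}\Big)e^{il(\phi-\phi')} .
\label{eq:expansion}
\end{equation}
Advancing $t$ by $1/QF$ leaves $\rho$ unchanged and adds $2\pi/Q$ to $\phi$. Only the terms $l=mQ$ therefore survive the time average. The term $l=0$ depends only on the distribution of $\rho$, so its average is the value $W_{\rm disk}$ for spot centers spread uniformly over the disk.

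For the other terms we use the inequality of Amos \cite{Amos}, valid for $\nu\ge0$ and $y>0$:
\begin{equation}
\frac{I_{\nu+1}(y)}{I_\nu(y)}\le\frac{y}{\nu+\frac12+\sqrt{y^2+(\nu+\frac12)^2}}=\exp\Big(-{\rm arsinh}\frac{\nu+\frac12}{y}\Big).
\end{equation}
In our case $y=2\rho\rho'/w^2\le z$. For $0\le\nu\le l-1$, concavity gives ${\rm arsinh}[(\nu+\frac12)/z]\ge[(\nu+\frac12)/l]\,{\rm arsinh}(l/z)$. Multiplying the ratios, we obtain
\begin{equation}
\frac{I_l(y)}{I_0(y)}\le\exp\Big(-\frac l2\,{\rm arsinh}\frac lz\Big),
\end{equation}
and so $I_{mQ}\le\eta^{|m|}I_0$. Summing over $m$ gives
\begin{equation}
W_0\le W_{\rm disk}\,\frac{1+\eta}{1-\eta}.
\label{eq:petals}
\end{equation}

Two disks of radius $R$ whose centers are $2Rv$ apart overlap in a fraction $O(v)$ of their area, with $O(0)=1$, $O(1)=0$ and $O'(v)=-(4/\pi)\sqrt{1-v^2}$. An integration by parts gives
\begin{equation}
W_{\rm disk}=8\int_0^1O(v)\,e^{-2zv^2}v\,dv=\frac{w^2}{R^2}\left[1-\frac4\pi\int_0^1\sqrt{1-v^2}\,e^{-2zv^2}dv\right].
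\end{equation}
The last integral is at least
\begin{equation}
\int_0^\infty(1-v^2)\,e^{-2zv^2}dv=\frac12\sqrt{\frac{\pi}{2z}}\Big(1-\frac1{4z}\Big).
\end{equation}
Together with equation \ref{eq:petals}, this proves equation \ref{eq:main}.

The clipping loss is $\mathcal L=2\pi\int_a^\infty\bar p(r)\,r\,dr$, where $\bar p$ is the azimuthal mean of $p_0$. For the circle,
\begin{equation}
\bar p(r)=\frac{2}{\pi w^2}\,e^{-2(r-R)^2/w^2}\,\tilde I_0\Big(\frac{4rR}{w^2}\Big).
\end{equation}
The function $\tilde I_0$ is decreasing, and $r\le(a/d)(r-R)$ for $r\ge a$. After these two replacements the integral is elementary and gives equation \ref{eq:losscircle}.

For the rosette, $\pi R^2\bar p(r)$ is the fraction of a Gaussian spot centered at radius $r$ that falls inside the disk of radius $R$. We enlarge the disk to its tangent half plane and use
\begin{equation}
\int_u^\infty e^{-2x^2/w^2}dx\le\frac{w^2}{4u}\,e^{-2u^2/w^2},\qquad u>0 .
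\label{eq:tail}
\end{equation}
For $r>R$ this yields
\begin{equation}
\bar p(r)\le\frac{1}{\pi R^2}\,\frac{w\,e^{-2(r-R)^2/w^2}}{2\sqrt{2\pi}\,(r-R)} .
\end{equation}
Inserting $r/(r-R)\le a/d$ and applying equation \ref{eq:tail} once more gives equation \ref{eq:lossrose}.

\end{document}
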